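\documentclass[a4paper,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hmin}{h_K^{\min}}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\rad}{rad}

\title[Preperiodic points of $x^d+c$ over $abc$-fields]{Preperiodic points of $x^d+c$ over $abc$-fields: a short proof of the Doyle--Hindes theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P15; Secondary: 37P35, 37P05, 11G50.}
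\keywords{preperiodic points, unicritical polynomials, heights, abc conjecture.}

\begin{document}

\begin{abstract}
Doyle and Hindes described the $K$-rational preperiodic points of $x^d+c$ in large degree, when $K$ is a function field or a number field satisfying the $abc$ conjecture. We give a short proof of their theorem, in every characteristic and with better constants. The $abc$ inequality is applied once, at a point of largest height in a finite invariant set, and no local estimates for preperiodic points are needed. We also recover their list of thirteen portraits by studying the map on a set of at most four points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform boundedness of preperiodic points}
For a polynomial $\phi$ over a field $K$, let $\PrePer(\phi,K)$ be the set of elements of $K$ with finite forward orbit; the fixed point at infinity is always left out. Morton and Silverman \cite{MS} predicted that over number fields the size of this set is controlled by degrees alone. For polynomials, their conjecture reads as follows.

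\begin{conjecture}[Morton--Silverman]
If $K$ is a number field and $\phi\in K[x]$ has degree $d\ge2$, then $|\PrePer(\phi,K)|$ is bounded in terms of $d$ and $[K:\Q]$.
\end{conjecture}

The best understood family is $\phi(x)=x^d+c$, for which there are results of two kinds.
\begin{itemize}
\item For fixed $d$, bounds independent of $c$ were obtained by Doyle and Poonen \cite{DP} over function fields, and by Looper \cite{Looper} over number fields under conjectures of $abc$ type. Zhang \cite{Zhang} has recently given an unconditional bound, depending on the number field $K$ and on $d$, for every $d\ge4$.
\item For large $d$, the preperiodic points can be described completely. Assuming the $abc$ conjecture, Panraksa \cite{Panraksa} did this over $\Q$. Doyle and Hindes \cite{DH} did so over all the fields in Definition~\ref{def:abc}, and later \cite{DH2} unconditionally for $S$-integral $c$.
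\end{itemize}
The purpose of this note is to give a simpler proof of the main theorem of \cite{DH}.

\begin{defin}\label{def:abc}
An {\bf $\boldsymbol{abc}$-field} is either a number field satisfying Conjecture~\ref{conj:abc} or a function field in one variable over any field $k$.
\end{defin}

We keep the notation of \cite{DH}. Thus $h$ is the logarithmic height, $\mu_{K,d}$ is the group of $d$th roots of unity in $K$, and $g_K$ is the genus of a function field $K$. In characteristic $p>0$, the largest divisor of $d$ prime to $p$ is written $d_p$. In characteristic $p=0$ we put $d_p=d$, and the condition $d\not\equiv1\pmod p$ is empty.

\begin{thm}[{cf.\ \cite[Theorem 1.4]{DH}}]\label{thm:main}
Let $K$ be an $abc$-field of characteristic $p\ge0$, and put $C_1=\log2$ if $K$ is a number field and $C_1=0$ if $K$ is a function field. There is a constant $D_1=D_1(K)$, equal to $2g_K+10$ for a function field, with the following property. Let $\phi(x)=x^d+c\in K[x]$, where $d\not\equiv1\pmod p$ and $d_p>D_1$.
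\begin{enumerate}
\item[\textup{(1)}] If $c$ is nonzero, and non-constant when $K$ is a function field, then every cycle of $\phi$ in $K$ has length at most $3$.
\item[\textup{(2)}] If $h(c)>C_1$, then either $\PrePer(\phi,K)$ is empty or there is a unique $y\in K$ with
\[
c=y-y^d\quad\text{and}\quad\PrePer(\phi,K)=\{\xi y:\xi\in\mu_{K,d}\}.
\]
\item[\textup{(3)}] If $h(c)\le C_1$, then every point of $\PrePer(\phi,K)$ has height $0$. That is, it is $0$ or a root of unity if $K$ is a number field, and a constant if $K$ is a function field.
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{DH}, the constant $C_1$ depends on the number field, and $D_1=\max\{40,20g_K+20\}$ for function fields. The $S$-integral version in \cite{DH2} has $C_1=\log3$. For the applications of the theorem to degree-independent bounds, irreducibility, and Galois groups, which we do not revisit, see \cite{DH}.
\end{remark}

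\subsection{Comparison with earlier proofs}
The proof in \cite{DH} measures everything against $c$. It shows, place by place, that each preperiodic point has height close to $h(c)/d$ (Lemmas 3.1--3.3 and Corollary 3.4 there). It then imports a similar bound for differences of preperiodic points (Lemma 3.5) and inserts both into a height bound for Fermat--Catalan equations (Proposition 2.3). This handles $c$ of large height. The remaining $c$ need a second argument (Lemma 3.6), and positive characteristic needs a computation with a derivation (Proposition 3.9). The proof in \cite{DH2} relies on the same estimates for the heights of preperiodic points.

We use none of these steps. The parameter $c$ is absent from the identity
\begin{equation}\label{eq:identity}
\alpha^d-\beta^d=\phi(\alpha)-\phi(\beta),
\end{equation}
and if $\alpha$ has the largest height in a finite invariant set containing $\beta$, then the right side trivially has height at most $2h(\alpha)+C_1$. This is enough to prove one statement valid for all $c$: \emph{either $\phi$ is constant on $\PrePer(\phi,K)$, or all points of that set have height $0$.} Parts (2) and (3) follow in a few lines. In characteristic $p$, the derivation is replaced by a comparison of the two sides of \eqref{eq:identity} modulo $p$th powers.

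Several ingredients are borrowed. The idea of applying $abc$ to \eqref{eq:identity} appears in \cite{Looper,Panraksa,DH}. Extremal points are chosen in \cite{Panraksa} (for the usual absolute value) and in \cite{DH2} (for the $S$-house), in both cases alongside local estimates involving $c$; our point is that maximizing the global height makes those estimates unnecessary. From \cite{DH} we also take the extraction of $p$th roots and the use of two intersecting unit circles.

\subsection{Organization of the paper}
Section~\ref{sec:abc} recalls standard properties of heights and states the $abc$ inequality. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:portraits} we add a short derivation of the classification of portraits in \cite[Theorem 4.3]{DH}.

\section{Heights and the $abc$ conjecture}\label{sec:abc}

\subsection{Heights}
On a number field, $h$ is the absolute logarithmic Weil height. On a function field, $h(x)$ is the degree of the divisor of poles of $x$. The following facts are standard; see \cite[Chapter 1]{BG}. With $C_1$ as in Theorem~\ref{thm:main}, we have
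\[
h(x^n)=|n|\,h(x),\qquad h(xy)\le h(x)+h(y),\qquad h(x\pm y)\le h(x)+h(y)+C_1 .
\]
In a number field, the elements of height $0$ are $0$ and the roots of unity (Kronecker), and there is a least positive height $\hmin$ (Northcott). In a function field, heights are integers, and the elements of height $0$ are the constants, meaning the elements algebraic over $k$.

By a prime $\p$ we mean a finite place of a number field or any place of a function field over $k$. If $k_\p$ is its residue field, we give it the weight $N_\p=\log|k_\p|/[K:\Q]$ or $N_\p=[k_\p:k]$, respectively. The poles of $x\in K^\times$ have total weight at most $h(x)$, and its zeros have total weight at most $h(1/x)$. Hence
\begin{equation}\label{eq:support}
\sum_{v_\p(x)\ne0}N_\p\le2h(x).
\end{equation}

\subsection{The $abc$ inequality}
For $u\in K\setminus\{0,1\}$, let $\rad(u)$ be the total weight of the primes at which $u$ or $1-u$ is not a unit. This is the radical of the triple $(u:1-u:1)$, so the hypothesis on number fields made in \cite[Conjecture 2.1]{DH} takes the following form.

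\begin{conjecture}[$abc$ for the number field $K$]\label{conj:abc}
For each $\epsilon>0$ there is a constant $C(K,\epsilon)\ge0$ such that $h(u)\le(1+\epsilon)\rad(u)+C(K,\epsilon)$ for all $u\in K\setminus\{0,1\}$.
\end{conjecture}

Its analogue for function fields is a consequence of the Riemann--Hurwitz formula.

\begin{thm}[Mason \cite{Mason}; see also \cite{Silverman}]\label{thm:mason}
Let $K$ be a function field over an algebraically closed field of characteristic $p\ge0$. If $u\in K$ is non-constant, and is not a $p$th power when $p>0$, then $h(u)\le\rad(u)+2g_K-2$.
\end{thm}

Put $(A,B)=(2,C(K,1))$ for a number field satisfying Conjecture~\ref{conj:abc}, and $(A,B)=(1,2g_K)$ for a function field over an algebraically closed field. When $p>0$, write $K^p$ for the subfield of $p$th powers. Since constants have height $0$, in both cases we have
\begin{equation}\label{eq:abc}
h(u)\le A\rad(u)+B\qquad\text{for all $u\in K\setminus\{0,1\}$, with $u\notin K^p$ if $p>0$.}
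\end{equation}
To allow an arbitrary constant field $k$, we use the classical fact that the genus of $K\bar k$ over $\bar k$ is at most $g_K$ \cite[Chapter V, \S6]{Chevalley}.

\section{Uniform boundedness of preperiodic points}\label{sec:main}

We first prove the dichotomy announced in the introduction, and then deduce Theorem~\ref{thm:main} with
\[
D_1:=\begin{cases}
18+\big(5\log2+C(K,1)\big)/\hmin,&\text{if $K$ is a number field;}\\
2g_K+10,&\text{if $K$ is a function field.}
\end{cases}
\]

\subsection{A preperiodic point of largest height}

\begin{prop}\label{prop:dichotomy}
Let $K$ be an $abc$-field of characteristic $p\ge0$, and let $\phi(x)=x^d+c\in K[x]$ with $d\not\equiv1\pmod p$ and $d_p>D_1$. Then $\phi$ is constant on $\PrePer(\phi,K)$, or every point of $\PrePer(\phi,K)$ has height $0$.
\end{prop}

\begin{proof}
In the function field case we may assume that $k$ is algebraically closed, because passing to $K\bar k$ does not increase the genus and keeps non-constant elements non-constant.

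Suppose that both conclusions fail. Take two preperiodic points with different images and one of positive height, and let $S$ be the union of their orbits. Then $S$ is finite, $\phi(S)\subseteq S$, and $\phi$ is not constant on $S$. Choose $\alpha\in S$ of largest height $H>0$, and choose $\beta\in S$ with $\beta^d\ne\alpha^d$.

If $p>0$, we can also arrange that $\beta/\alpha\notin K^p$. Indeed, suppose that $S\subseteq\alpha K^p$. Then the nonzero element $\alpha^d-\beta^d=\phi(\alpha)-\phi(\beta)$ lies in both $\alpha^dK^p$ and $\alpha K^p$, so $\alpha^{d-1}\in K^p$. As $p\nmid d-1$, we get $\alpha\in K^p$. Thus $K^p$ contains $S$ and $c=\phi(\alpha)-\alpha^d$. Replacing $c$ and the elements of $S$ by their $p$th roots gives the same situation with $H/p$ in place of $H$. Since $H$ is a positive integer, after finitely many such steps there is some $\beta\in S$ with $\beta/\alpha\notin K^p$. This ratio is non-constant, so $\beta^d\neq\alpha^d$ holds for this $\beta$ too.

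Now, in any characteristic, put $m=d_p$ and $\gamma=\alpha^m-\beta^m$. Since $d/m$ is $1$ or a power of $p$, we have $\gamma^{d/m}=\alpha^d-\beta^d=\phi(\alpha)-\phi(\beta)$, which is a nonzero difference of two elements of $S$. Therefore
\[
\gamma\ne0\quad\text{and}\quad h(\gamma)\le2H+C_1.
\]
Let $u=\alpha^m/\gamma$, so that $1-u=-\beta^m/\gamma$. We claim that
\[
h(u)\le A(8H+2C_1)+B.
\]
If $\beta=0$, then $u=1$ and this is clear. Otherwise $u\ne0,1$, and when $p>0$ we have $u\notin K^p$, because $1-1/u=(\beta/\alpha)^m$ and $p\nmid m$. The claim then follows from \eqref{eq:abc}, since \eqref{eq:support} gives
\[
\rad(u)\le2h(\alpha)+2h(\beta)+2h(\gamma)\le8H+2C_1.
\]
Consequently,
\[
mH=h(u\gamma)\le h(u)+h(\gamma)\le(8A+2)H+(2A+1)C_1+B.
\]
Divide by $H$, which is at least $\hmin$ in a number field and at least $1$ in a function field. We obtain $m\le D_1$, a contradiction.
\end{proof}

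\subsection{Proof of Theorem~\ref{thm:main}}
For part (1) we need a lemma about complex numbers, whose first half is essentially \cite[Corollary 3.8]{DH}. From now on $\zeta\in\C$ is a primitive sixth root of unity, so that $\zeta+\zeta^{-1}=1$ and $\zeta^3=-1$.

\begin{lem}\label{lem:circles}
Let $\phi(x)=x^d+c$ with $c\in\C^\times$. Let $P$ be a set of complex numbers, each of absolute value $0$ or $1$, such that $\phi(P)\subseteq P$.
\begin{enumerate}
\item[\textup{(1)}] The set $\phi(P)$ has at most two elements other than $0$ and $c$. If $|c|=1$, then $\phi(P)\subseteq\{0,c,\zeta c,\zeta^{-1}c\}$.
\item[\textup{(2)}] Every cycle in $P$ has length at most $3$.
\end{enumerate}
\end{lem}

\begin{proof}
If $z=\phi(x)$ with $x\in P$, then $z$ and $z-c=x^d$ have absolute value $0$ or $1$. So unless $z$ is $0$ or $c$, it lies on both unit circles centered at $0$ and at $c$. These circles have at most two common points, which are $\zeta^{\pm1}c$ when $|c|=1$. This proves (1).

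By (1), a cycle $Z\subseteq P$ of length greater than $3$ contains $c$. Hence $|c|=1$ and $Z=\{0,c,\zeta c,\zeta^{-1}c\}$. The map $z\mapsto z^d=\phi(z)-c$ is then a bijection from $Z$ to $Z-c=-Z$. Multiplying its three nonzero values gives $(c^d)^3=(-c)^3$. The only element of $-Z$ with this cube is $-c$, so $c^d=-c$. But then $0\mapsto c\mapsto0$ is a $2$-cycle inside $Z$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $P=\PrePer(\phi,K)$ is non-empty. By Proposition~\ref{prop:dichotomy}, there are two cases.

\smallskip
\noindent{\bf Case 1.} Suppose that $\phi$ takes a single value $y$ on $P$. As $y\in P$, it is a fixed point, and it is the only periodic point in $K$. This gives (1). It also shows that $y$ is the only solution in $K$ of $c=y-y^d$, and that $P=\{x\in K:x^d=y^d\}$, which gives (2). Finally, if $h(c)\le C_1$, then
\[
d\,h(y)=h(y-c)\le h(y)+2C_1,\quad\text{so}\quad h(y)\le\frac{2C_1}{d-1}.
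\]
This bound is $0$ in a function field, and it is less than $\hmin$ in a number field because $d>D_1$. So $y$, and with it every point of $P$, has height $0$. This gives (3).

\smallskip
\noindent{\bf Case 2.} Suppose that every point of $P$ has height $0$. Then (3) holds. For any $\alpha\in P$ we have $h(c)=h(\phi(\alpha)-\alpha^d)\le C_1$, so (2) is vacuous. If $K$ is a function field, then $c$ is constant and (1) is vacuous as well. If $K$ is a number field, embed it in $\C$; then (1) follows from Lemma~\ref{lem:circles}.
\end{proof}

\begin{remark}
The condition $d\not\equiv1\pmod p$ was used only to pass from $\alpha^{d-1}\in K^p$ to $\alpha\in K^p$, but it cannot be dropped. Let $K=\mathbb F_p(t)$ and $d=q+1$, where $q$ is a power of $p$. Then $\alpha=(1-t)/(1-t^d)$ and $\beta=t^q\alpha$ satisfy $\alpha^d-\beta^d=\alpha-\beta$. So $x^d+c$ has two fixed points in $K$ for the non-constant parameter $c=\alpha-\alpha^d$.
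\end{remark}

\section{Classification of preperiodic portraits}\label{sec:portraits}

Write $P=\PrePer(\phi,K)$. Since $P$ is stable under multiplication by $\mu_{K,d}$, Doyle and Hindes classify a reduced form of the graph of $\phi$ on $P$. The points of $P$ with a preimage in $K$ are exactly those of $\phi(P)$, so \cite[Definition 4.1]{DH} can be phrased as follows.

\begin{defin}
The {\bf skeleton} of $\phi$ over $K$ is obtained from the directed graph of $\phi$ on $\phi(P)$ by attaching one new preimage to each vertex that has none.
\end{defin}

It therefore suffices to describe $\phi$ on $\phi(P)$. Table~\ref{tab:skeleta} lists the twelve graphs of \cite[Table 1]{DH} in this way, under their original labels. As in \cite{DH}, the graphs {\bf(1)b} and {\bf(1)c} differ only in whether $0$ is preperiodic, and likewise for {\bf(2)a} and {\bf(2)b}.

\begin{table}[ht]
\begin{tabular}{lll}
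\toprule
Skeleton & Action of $\phi$ on $\phi(P)$ & Example $(d\bmod36,\ c)$\\
\midrule
{\bf(1)a} & $a\to a$ & $(\text{any},\ 2-2^d)$\\
{\bf(1)b} & $b\to a\to a$ & $(6,\ \omega^{12}-1)$\\
{\bf(1,1)} & $a\to a$, \ $b\to b$ & $(35,\ \omega-\omega^{-1})$\\
{\bf(2)a} & $a\leftrightarrow b$ & $(19,\ \omega+\omega^{-1})$\\
\midrule
{\bf(2)b} & $0\leftrightarrow c$ & $(2,\ -1)$\\
{\bf(2)c} & $0\leftrightarrow c$, \ $a\to0$, \ $b\to0$ & $(6,\ -1)$\\
{\bf(2,1,1)} & $0\leftrightarrow c$, \ $a\to a$, \ $b\to b$ & $(11,\ \omega^9)$\\
{\bf(2,2)} & $0\leftrightarrow c$, \ $a\leftrightarrow b$ & $(7,\ \omega^9)$\\
\midrule
{\bf(3)} & $0\to c\to a\to0$ & $(7,\ \omega^2)$\\
{\bf(1)c} & $c\to a\to a$ & $(0,\ \omega^{-12})$\\
{\bf(1)d} & $c\to a\to a$, \ $b\to a$ & $(12,\ \omega^{-12})$\\
{\bf(1)e} & $0\to c\to a\to a$, \ $b\to a$ & $(6,\ \omega^{-12})$\\
\bottomrule
\end{tabular}
\medskip
\caption{The non-empty skeleta. The letters $a$ and $b$ stand for distinct points other than $0$ and $c$. The last column is explained in Remark~\ref{rem:examples}.}
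\label{tab:skeleta}
\end{table}

\begin{thm}[{cf.\ \cite[Theorem 4.3]{DH}}]\label{thm:portraits}
Let $K$ and $\phi(x)=x^d+c$ be as in Theorem~\ref{thm:main}, with $c$ nonzero, and non-constant when $K$ is a function field. Then the skeleton of $\phi$ over $K$ is empty or appears in Table~\ref{tab:skeleta}.
\end{thm}

When $0$ is preperiodic we use the standard normal form $\lambda w^d+1$, as in \cite{Buff}. A similar computation of the orbit of $0$ appears in \cite[Proposition 3.4]{Sano}.

\begin{proof}
If $\phi$ is constant on $P$, then the skeleton is empty or {\bf(1)a}. Otherwise we are in Case 2 of the preceding proof. So $K$ is a number field, which we embed in $\C$, and Lemma~\ref{lem:circles} applies to $P$.

If $0\notin P$, then $\phi(P)$ contains neither $0$ nor $c$, and so it has exactly two elements. Up to isomorphism, a set with two elements has three self-maps. They give {\bf(1)b}, {\bf(1,1)}, and {\bf(2)a}.

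Now let $0\in P$, so that $c\in P$ and $|c|=1$. The substitution $x=cw$ turns $\phi$ into $\psi(w)=\lambda w^d+1$ with $\lambda=c^{d-1}$. It turns $P$ into $Q=\PrePer(\psi,K)$ and $\phi(P)$ into $J=\psi(Q)$. We have $\psi(J)\subseteq J$, and by Lemma~\ref{lem:circles},
\[
1\in J\subseteq W:=\{0,1,\zeta,\zeta^{-1}\}.
\]
In particular $\psi(1)=\lambda+1\in W$. After exchanging $\zeta$ and $\zeta^{-1}$ if necessary, this leaves $\lambda=-1$ and $\lambda=\zeta-1=\zeta^2$.

\smallskip
\noindent{\bf Case 1.} Suppose that $\lambda=-1$, so that $0\leftrightarrow1$. Complex conjugation commutes with $\psi$ and sends each nonzero $w\in Q$ to $1/w\in K$, so it preserves $Q$ and $J$. Thus either $J=\{0,1\}$, giving {\bf(2)b}, or $J=W$. In the latter case $\psi(\zeta)$ is $0$, $\zeta$, or $\zeta^{-1}$, and $\psi(\zeta^{-1})$ is its conjugate. These possibilities give {\bf(2)c}, {\bf(2,1,1)}, and {\bf(2,2)}.

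\smallskip
\noindent{\bf Case 2.} Suppose that $\lambda=\zeta^2$, so that $\zeta=\psi(1)\in J$ and $\psi(\zeta^{\pm1})=1+\zeta^{2\pm d}$. The number $1+\zeta^j$ lies in $W$ only for $j\equiv2,3,4\pmod6$, where it equals $\zeta$, $0$, $\zeta^{-1}$, respectively. Hence $d\equiv0$, $1$, or $2\pmod6$, and $\zeta^{-1}\in J$ is possible only if $d\equiv0$. This excludes $d\equiv2$, for which $\psi(\zeta)=\zeta^{-1}$. If $d\equiv1$, then $J$ is the cycle $0\to1\to\zeta\to0$, giving {\bf(3)}.

If $d\equiv0$, then $\psi$ sends $1$, $\zeta$, and $\zeta^{-1}$ to $\zeta$, so $W\subseteq Q$. Solving $\psi(w)=0$ and $\psi(w)=\zeta^{-1}$, we find that $0\in J$ if and only if $\zeta$ is a $d$th power in $K$, and that $\zeta^{-1}\in J$ if and only if $\zeta^2$ is. The first condition implies the second. So $J$ is $\{1,\zeta\}$, $\{1,\zeta,\zeta^{-1}\}$, or $W$, giving {\bf(1)c}, {\bf(1)d}, or {\bf(1)e}.
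\end{proof}

\begin{remark}\label{rem:examples}
Let $\omega=e^{2\pi i/36}$ and $\zeta=\omega^6$. If $K=\Q(\omega)$ is an $abc$-field, then all thirteen possibilities occur over $K$ in arbitrarily large degree. For $c=1/5$, every orbit in $K$ is unbounded at the primes above $5$, so the skeleton is empty. The other examples are in the last column of Table~\ref{tab:skeleta}. In the first row, $2$ is a fixed point of positive height. In the next three rows $|c|\ne1$, and one finds, respectively, the orbit $\omega^5\to-1\to\omega^{12}\to\omega^{12}$, the fixed points $\omega$ and $-\omega^{-1}$, and the cycle $\omega\leftrightarrow\omega^{-1}$. The middle four rows fall under Case 1, with $\psi(\zeta)=1-\zeta^d$ and, for {\bf(2)c}, $\psi(\omega^{-1})=\zeta$. The last four are read off from Case 2.
\end{remark}

\end{document}
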